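\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
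\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ps}{[\![u]\!]}
\newcommand{\ls}{(\!(u)\!)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Liftability of products]{Finite flat group schemes and the liftability of products of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that liftability to characteristic zero does not pass from a product of smooth projective varieties to its factors. In every characteristic $p>0$ we construct a threefold which does not lift, even formally, but whose product with an abelian variety has a projective lifting. We also construct varieties which do not lift but whose squares do.
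\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first smooth projective variety in characteristic $p$ with no lifting to characteristic zero was found by Serre \cite{Se61}. It is the quotient of a liftable variety by a free action of a finite group, and much of the later work has been concerned with the behaviour of liftability under other operations. Formal liftability passes to finite \'etale covers, and from a blow-up to the variety that was blown up \cite{CvS}, \cite{LS}. It can be destroyed by blowing up \cite{LS}, \cite{AZ}. By a theorem of van Dobben de Bruyn \cite{vDdB}, there are surfaces which are not dominated by any variety with an algebraic lifting. The present paper deals with direct products.

Let $k=\ov\BF_p$. By a \emph{variety} we mean a smooth projective connected $k$-scheme. Let $R'$ be a complete discrete valuation ring of characteristic zero whose residue field $k'$ contains $k$. A \emph{formal lifting} of a variety $X$ is a flat formal scheme over some such $R'$ with special fiber $X\otimes_kk'$. An \emph{algebraic}, resp.\ \emph{projective}, lifting is a smooth proper, resp.\ smooth projective, $R'$-scheme with this special fiber. No bound is put on the ramification of $R'$. If $X$ has no formal lifting, then $p$ is nilpotent in its versal deformation ring.

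A product of liftable varieties is liftable. The cancellation problem is the converse question:
\begin{quote}
\emph{If $X\times Y$ lifts to characteristic zero, do $X$ and $Y$ lift?}
\end{quote}
There are reasons to expect that they do. The obstruction to lifting $X\times Y$ to $W_2(k)$ has the obstructions for $X$ and for $Y$ as K\"unneth components, so cancellation holds modulo $p^2$. If $H^1(Y,\CO_Y)=0$ or $H^0(X,T_X)=0$, then the deformation theory of maps \cite{Ho}, \cite{Ran} extends the projection $X\times Y\to X$ to any formal lifting of $X\times Y$; the base and a fiber of the extension are formal liftings of $X$ and $Y$. In characteristic zero, deformations of products of stable varieties are again products, by Bhatt, Ho, Patakfalvi and Schnell \cite{BHPS}. The case left over is the one in which both factors have vector fields and both have $H^1(\CO)\neq0$. To our knowledge, the problem has not been decided in this case.

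We show that the answer is negative, for every $p$ and for each of the three notions of lifting.

\subsection{Results on products}
Fix a supersingular elliptic curve $E$ over $k$, and put
\[
R=W(k)[u]/(u^{5p}+p).
\]
Our first theorem gives a counterexample in which the second factor is an abelian variety.

\begin{theorem}[see \S\ref{ss:threefold}]\label{thmA}
There is a variety $X$ of dimension $3$ such that $X$ has no formal lifting, whereas $X\times E^5$ has a projective lifting over $R$.
\end{theorem}

In the second theorem none of the factors lifts.

\begin{theorem}[see \S\ref{ss:powers}]\label{thmB}
Let $m\geq1$ and $n\geq32m$. There is a variety $X$ of dimension $6$ such that none of $X,X^2,\dots,X^m$ has a formal lifting, whereas $X^n$ has a projective lifting over $R$.
\end{theorem}

These varieties are principal bundles, under $E$ and under $E^4$ respectively, over surfaces with ample canonical bundle. In particular their canonical bundles are nef.

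\begin{corollary}[see \S\ref{ss:squares}]\label{corC}
Fix one of the three notions of lifting.
\begin{itemize}
\item[a)] There is a variety $X$ which does not lift, such that $X\times X$ lifts. The same holds with $X^n$ in place of $X\times X$, for any given $n\geq2$.
\item[b)] There is a variety $X$ which does not lift, such that $X\times E$ lifts.
\end{itemize}
\end{corollary}

\subsection{Results on principal bundles}
Both theorems come from a single construction, which turns a property of finite flat group schemes into a property of varieties. Let $\CG$ be a finite flat commutative group scheme over $R$ which is killed by $p$, with special fiber $G$. We call $\CG$ \emph{$s$-separating} if every subgroup of index $p^s$ of its geometric generic fiber comes from a flat subgroup scheme of $\CG$, and if these subgroup schemes have pairwise distinct special fibers.

\begin{theorem}[see Theorem \ref{thmmain}]\label{thmD}
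Let $\CG$ be $s$-separating. There is a $\CG$-torsor over a smooth projective $R$-scheme $\CS$ of relative dimension $2$ with the following property. Let $f\colon G\to B$ be a homomorphism to an abelian variety which does not vanish on the special fiber of any flat subgroup scheme of index $p^s$. Let $X_f$ be the induced $B$-torsor over $\CS\otimes_Rk$. Then $X_f^i$ has no formal lifting for any $i\geq1$ with $2i\dim B\leq s$.
\end{theorem}

The scheme $\CS$ is designed so that a lifting of $X_f$ produces liftings of $G$, of the given subgroups and of $f$. In characteristic zero, the kernel of the lifted homomorphism has index at most $p^{2\dim B}$. It therefore contains a subgroup of index $p^s$, and a count shows that this must be one of the given subgroups. A homomorphism of finite flat group schemes is determined by its generic fiber, so $f$ vanishes on the corresponding subgroup of $G$, which is a contradiction.

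This obstruction disappears when $B$ is enlarged. To lift $X_f\times A$ for an abelian variety $A$, it is enough to lift $(f,0)\colon G\to B\times A$. To lift $X_f^n$, it is enough to lift $f^n\colon G^n\to B^n$. In neither case does the lifting of the target have to be a product. We write down such homomorphisms by means of Breuil--Kisin modules. The main point for Theorem \ref{thmB} is a subgroup $H\subset G$ which does not lift to $\CG$, although $H^n$ lifts to a flat subgroup scheme of $\CG^n$. It arises from $n$ Galois conjugate planes which have the same associated graded space for a suitable filtration.

The closest earlier construction known to us is that of Bhatt, Morrow and Scholze \cite[\S2]{BMS}. They push out a torsor along a homomorphism to an elliptic curve which vanishes on the special fiber but not on the generic fiber, and obtain a lifting of a product which is not a product. In their examples both factors lift. We use the same kind of push-out. The idea of imposing conditions on deformations by blowing up, and of then cutting down the dimension by ample divisors, is taken from Vakil \cite{Va} and Liedtke and Satriano \cite{LS}; see also \cite{AZ}. As in Serre's example, the obstruction rests in the end on the fact that $k$ has infinite dimension over $\BF_p$.

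Two questions are not answered here. Our liftings are ramified, and the method cannot work with ramification index less than $p-1$, cf.\ Remark \ref{remram}. We do not know whether a formal lifting of $X\times Y$ over $W(k)$ forces $X$ to lift. Also, in Corollary \ref{corC} the variety depends on the chosen notion of lifting. We do not know a variety with no formal lifting whose square has a projective lifting.

\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item Finite flat group schemes are commutative. We write $K$ for the fraction field of $R$, and $\ov K$ for an algebraic closure.
\item Schemes over $R$ are denoted by calligraphic letters, and their special fibers by the corresponding roman letters.
\item For an $\BF_p$-vector space $V$ we put $V_k=V\otimes_{\BF_p}k$, $V\ps=V\otimes_{\BF_p}k\ps$ and $V\ls=V\otimes_{\BF_p}k\ls$.
\end{itemize}

\section{Finite flat group schemes}

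\subsection{Breuil--Kisin modules}
Put $e=5p$, $\fS=W(k)\ps$ and $\xi=u^e+p$, so that $R=\fS/(\xi)$. Let $\varphi$ be the Frobenius lift on $\fS$ with $\varphi(u)=u^p$. In this paper, a \emph{Breuil--Kisin module} is a finite free module $\fM$ over $\fS$ or over $k\ps$, with a $\varphi$-linear endomorphism $\varphi$ such that the submodule generated by $\varphi(\fM)$ contains $\xi\fM$. We write $\ov\fM=\fM/u\fM$. We need the following part of the classification theorem, due to Kisin \cite[\S\S2.2, 2.3]{Ki} for $p>2$, and to Kim \cite{Kim}, Lau \cite{Lau} and Liu \cite{Liu} for $p=2$.

\begin{theorem}\label{thmBK}
There are contravariant additive functors $\fM\mapsto\CG(\fM)$ from Breuil--Kisin modules over $\fS$ to $p$-divisible groups over $R$, and from Breuil--Kisin modules over $k\ps$ to finite flat group schemes over $R$ killed by $p$, such that $\CG(\fM/p\fM)=\CG(\fM)[p]$. Up to a Frobenius twist, the contravariant Dieudonn\'e module of $\CG(\fM)\otimes_Rk$ is functorially isomorphic to $\ov\fM$, with $F$ induced by $\varphi$.\qed
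\end{theorem}

As $k$ is perfect, we can and do absorb the twist into the Dieudonn\'e functor.

\begin{definition}
Let $V$ be a finite-dimensional $\BF_p$-vector space, and equip $V\ls$ with the endomorphism $\varphi=\mathrm{id}\otimes\varphi$. A \emph{narrow lattice} for $V$ is a $k\ps$-module $\fM$ with
\[
u^5V\ps\subset\fM\subset u^3V\ps .
\]
\end{definition}

For such a lattice, $\varphi(\fM)\subset u^{3p}V\ps\subset u\fM$. The submodule generated by $\varphi(\fM)$ contains $u^{5p}V\ps$, and hence $u^{e-1}\fM$. So $\fM$ is a Breuil--Kisin module. Moreover, if $A$ is the matrix of $\varphi$ in a basis of $\fM$, then
\begin{equation}\label{eqA}
A\ \text{ and }\ A'=u^eA^{-1}\ \text{ have entries in }\ uk\ps .
\end{equation}

\subsection{Embeddings into abelian schemes}
The Dieudonn\'e module of $E[p^\infty]$ has a basis $x,y$ with $Fx=y$ and $Fy=px$. Its quotient $k\cdot x$ defines an embedding $\iota_0\colon\alpha_p\to E$. Put $\iota=(\iota_0,0)\colon\alpha_p\to E^2$.

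\begin{proposition}\label{propemb}
Let $\fM$ be a narrow lattice, let $\CG=\CG(\fM)$, and let $b_1,\dots,b_g$ be a basis of $\ov\fM$.
\begin{itemize}
\item[a)] The special fiber $G$ is isomorphic to $\alpha_p^g$. Hence $\ov\fM=\Hom(G,\alpha_p)$.
\item[b)] There are a projective abelian scheme $\CA$ over $R$ with special fiber $(E^2)^g$, and a homomorphism $\CG\to\CA$ with special fiber $(\iota\circ b_1,\dots,\iota\circ b_g)$.
\end{itemize}
\end{proposition}

\begin{proof}
Lift the $b_i$ to a basis of $\fM$, and let $A,A'$ be as in \eqref{eqA}. Choose liftings $\wt A,\wt A'$ of these matrices with entries in $u\fS$. Let $\fP$ be the free $\fS$-module with basis $x_1,\dots,x_g,y_1,\dots,y_g$, on which $\varphi$ has the matrix
\[
\begin{pmatrix}\wt A&\xi-\wt A\wt A'\\1&-\wt A'\end{pmatrix}
=\begin{pmatrix}1&\wt A\\0&1\end{pmatrix}
\begin{pmatrix}0&\xi\\1&0\end{pmatrix}
\begin{pmatrix}1&-\wt A'\\0&1\end{pmatrix}.
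\]
The factorization shows that $\fP$ is a Breuil--Kisin module. The upper right block is zero modulo $p$. Therefore, sending the $x_i$ to the basis of $\fM$ and the $y_i$ to zero gives a morphism $\fP/p\fP\to\fM$. We obtain a homomorphism from $\CG$ to the $p$-divisible group $\Sigma=\CG(\fP)$.

Modulo $u$ we have $\varphi(x_i)=y_i$ and $\varphi(y_i)=px_i$. This identifies $\Sigma\otimes_Rk$ with $E[p^\infty]^g$. The map $\ov\fP\to\ov\fM$ sends $x_i$ to $b_i$ and $y_i$ to zero. It follows that $G\simeq\alpha_p^g$, and that $G\to E[p^\infty]^g$ is $(\iota_0\circ b_i)_i$.

To pass to a projective abelian scheme, we use the device familiar from unitary Shimura varieties at split primes. Let $O$ be the ring of integers of an imaginary quadratic field in which $p$ splits, and write $O\otimes\BZ_p=\BZ_pe_1\oplus\BZ_pe_2$ with idempotents $e_1,e_2$. The positive definite form $\mathrm{Tr}(a\bar b)$ on $O$ defines a polarization $\lambda$ of $E\otimes_\BZ O$. Over $\BZ_p$, the vectors $e_1,e_2$ are isotropic and pair to $1$. So the $p$-divisible group of $E\otimes O$ is a product $\Sigma_1\times\Sigma_2$ with $\Sigma_i=E[p^\infty]\otimes e_i$, both factors are isotropic, and $\lambda$ identifies $\Sigma_2$ with $\Sigma_1^\vee$. Consequently $\Sigma\times\Sigma^\vee$ is a lifting of the $p$-divisible group of $(E\otimes O)^g$, and $\lambda^g$ lifts to it. By the Serre--Tate theorem \cite[Thm.~1.2.1]{Ka} and Grothendieck's existence theorem, $\Sigma\times\Sigma^\vee$ is the $p$-divisible group of a projective abelian scheme $\CA$ lifting $(E\otimes O)^g$.

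Finally, choose a $\BZ$-basis of $O$ whose first vector is congruent to $e_1$ modulo $p$. This identifies $E\otimes O$ with $E^2$, and $\Sigma_1[p]$ with $E[p]\times0$. The composition $\CG\to\Sigma\to\CA$ then has the stated special fiber.
\end{proof}

\subsection{Separating group schemes}

\begin{definition}
Let $\CG$ be a finite flat group scheme over $R$, killed by $p$ and of order $p^h$, and let $1\leq s<h$. Then $\CG$ is \emph{$s$-separating} if every subgroup of index $p^s$ of $\CG(\ov K)$ is of the form $\CH(\ov K)$ for a finite flat closed subgroup scheme $\CH\subset\CG$, and if the special fibers of these $\CH$ are pairwise distinct subgroup schemes of $G$.
\end{definition}

Let $\fM$ be a narrow lattice for $V$ and let $\CG=\CG(\fM)$. For an $\BF_p$-subspace $U\subset V$, put $\fM_U=\fM\cap U\ls$. This is a narrow lattice for $U$ which is saturated in $\fM$, so that $\ov\fM_U\subset\ov\fM$. The homomorphism $\CG\to\CG(\fM_U)$ is faithfully flat, because it is so on special fibers. Its kernel $\CH_U$ is a flat subgroup scheme of index $p^{\dim U}$. For $b\in\ov\fM=\Hom(G,\alpha_p)$ we have
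\begin{equation}\label{eqkill}
b|_{H_U}=0\iff b\in\ov\fM_U .
\end{equation}

\begin{lemma}\label{lemsep}
Let $1\leq s<\dim V$. If the map $U\mapsto\ov\fM_U$ is injective on subspaces of dimension $s$, then $\CG$ is $s$-separating, and its flat subgroup schemes of index $p^s$ are the $\CH_U$ with $\dim U=s$.
\end{lemma}

\begin{proof}
By \eqref{eqkill}, the $H_U$ are pairwise distinct. A flat closed subscheme of $\CG$ is the closure of its generic fiber, so the groups $\CH_U(\ov K)$ are pairwise distinct as well. There are as many of them as there are subspaces of codimension $s$ in $\CG(\ov K)\simeq\BF_p^{\dim V}$.
\end{proof}

The next proposition provides the group scheme for Theorem \ref{thmA}.

\begin{proposition}\label{propex1}
There are a $2$-separating group scheme $\CG$ and a homomorphism $f\colon G\to E$ with the following properties.
\begin{itemize}
\item[a)] $f$ does not vanish on the special fiber of any flat subgroup scheme of index $p^2$.
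\item[b)] $(f,0)\colon G\to E\times E^5$ lifts to a homomorphism from $\CG$ to a projective abelian scheme over $R$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V=\BF_p^3$ and $\fM=u^3V\ps$. Then $\ov\fM=V_k$ and $\ov\fM_U=U_k$, so $\CG=\CG(\fM)$ is $2$-separating. Choose $v\in V_k$ whose coordinates are linearly independent over $\BF_p$, and put $f=\iota_0\circ v$. The vector $v$ lies in no $U_k$ with $\dim U=2$. By \eqref{eqkill} this gives a).

Extend $v$ to a basis $v,v',v''$ of $V_k$. Let $\fN\subset\fM$ be the narrow lattice with basis $u^3v$, $u^4v'$, $u^4v''$. The map $\ov\fN\to\ov\fM$ sends this basis to $v,0,0$. To get b), compose $\CG\to\CG(\fN)$ with the homomorphism which Proposition \ref{propemb} attaches to $\fN$ and this basis.
\end{proof}

\subsection{Lifting a power of a homomorphism}
We now construct the group scheme for Theorem \ref{thmB}. Fix $m\geq1$ and $n\geq32m$, and put $s=8m$ and $q=p^n$. Let $V=\BF_q^2$, regarded as an $\BF_p$-vector space. For $0\leq i<n$, let $x_i,y_i$ be the $k$-linear forms on $V_k$ which send $(x,y)\in V$ to $x^{p^i}$ and $y^{p^i}$. They are coordinates on $V_k$, and they give a decomposition into planes,
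\[
V_k=V_0\oplus\dots\oplus V_{n-1},
\]
where $a\in\BF_q$ acts on $V_i$ by the scalar $a^{p^i}$. For $t,c\in k^n$, define subspaces $F_1\subset\Pi\subset F_2$ of $V_k$ by
\[
\Pi=\{y_i=t_ix_i\text{ for all }i\},\qquad
F_1=\Pi\cap\Big\{\sum_ix_i=0\Big\},\qquad
F_2=\Big\{\sum_ic_i(y_i-t_ix_i)=0\Big\}.
\]

\begin{lemma}\label{lemgen}
One can choose $t$ and $c$ so that:
\begin{itemize}
\item[1)] $U_k\cap\Pi=0$ for every $\BF_p$-subspace $U\subset V$ of dimension at most $2s$;
\item[2)] all $c_i$ are non-zero, and $V\cap F_2=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For each of the finitely many $U$, condition 1) is Zariski open in $t$. It is therefore enough to find, for a given $U$, one value of $t$ which satisfies it.

Let $\ell\colon U\to\BF_q$ be $\BF_p$-linear, and let $\ell_i$ be the $k$-linear form on $U_k$ which extends $\ell^{p^i}$. We claim that if $\ell_i(w)=0$ for $2s$ consecutive values of $i$, then $\ell_i(w)=0$ for all $i$. Indeed, let $\beta_1,\dots,\beta_d$ be an $\BF_p$-basis of $\ell(U)$, so that $d\leq2s$. There are $a_1,\dots,a_d\in k$ such that $\ell_i(w)=\sum_ja_j\beta_j^{p^i}$ for all $i$. The Moore determinant of elements which are linearly independent over $\BF_p$ is non-zero. Hence all $a_j$ vanish, which proves the claim.

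Since $n\geq4s$, we may take $t_i=0$ for $0\leq i<2s$ and $t_i=1$ for $2s\leq i<4s$. Let $w\in U_k\cap\Pi$. The claim, applied to $\ell=y$ and to $\ell=y-x$, shows that all coordinates of $w$ vanish. This proves 1).

Now fix $t$ as in 1). A non-zero $v\in V$ does not lie in $\Pi$, so the condition $v\in F_2$ defines a hyperplane in the space of all $c$. Thus 2) holds outside a finite union of hyperplanes.
\end{proof}

\begin{proposition}\label{propex2}
There are an $s$-separating group scheme $\CG$ and a homomorphism $f\colon G\to E^4$ with the following properties.
\begin{itemize}
\item[a)] $f$ does not vanish on the special fiber of any flat subgroup scheme of index $p^s$.
\item[b)] $f^n\colon G^n\to(E^4)^n$ lifts to a homomorphism from $\CG^n$ to a projective abelian scheme over $R$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $t$ and $c$ as in Lemma \ref{lemgen}. Let $\CG=\CG(\fM)$ for the narrow lattice
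\[
\fM=u^3F_1+u^4F_2+u^5V\ps .
\]
Then $\ov\fM=F_1\oplus F_2/F_1\oplus V_k/F_2$ is the graded space of the filtration $F_1\subset F_2\subset V_k$. For $U\subset V$ we have $\ov\fM_U=\gr U_k$, formed with respect to the induced filtration. Consider the plane
\[
L=0\oplus\Pi/F_1\oplus V_k/F_2\subset\ov\fM .
\]
Choose a basis $b_1,b_2$ of $L$, and put $f=(\iota\circ b_1,\iota\circ b_2)\colon G\to E^2\times E^2$.

\emph{Step 1: $\CG$ is $s$-separating.} Let $U,U'$ be subspaces of dimension $s$ with $\gr U_k=\gr U'_k$. Then $U_k\cap F_2$ and $U'_k\cap F_2$ have the same image modulo $F_1$. By 1), the space $(U+U')_k$ meets $F_1$ trivially, so $U_k\cap F_2=U'_k\cap F_2$. By 2), this space has dimension $s-1$, and it is contained in $(U\cap U')_k$. If $U\neq U'$, it must be equal to $(U\cap U')_k$. Then $U\cap U'$ is a non-zero subspace of $V\cap F_2$, contrary to 2). Hence $U=U'$, and Lemma \ref{lemsep} applies.

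\emph{Step 2: proof of a).} Suppose that $f$ vanishes on $H_U$, where $\dim U=s$. By \eqref{eqkill} we have $L\subset\gr U_k$, and so $\Pi\subset U_k+F_1$. As $F_1$ is a proper subspace of $\Pi$, this implies $U_k\cap\Pi\neq0$, contrary to 1).

\emph{Step 3: proof of b).} Since $c_i\neq0$, the intersection $V_i\cap F_2$ is the line $V_i\cap\Pi$, and this line is not contained in $F_1$. Therefore
\begin{equation}\label{eqsame}
\gr V_i=L\quad\text{for all }i .
\end{equation}
Choose an $\BF_p$-basis of $\BF_q$. It identifies $V^n$ with $V\otimes_{\BF_p}\BF_q$, and the narrow lattice $\fM^n$ with $\fM\otimes_{\BF_p}\BF_q$. Let $D\subset V\otimes_{\BF_p}\BF_q$ be the $\BF_p$-subspace on which the two actions of $\BF_q$ agree. Write $\BF_q\otimes_{\BF_p}k=\bigoplus_ik\epsilon_i$, where $a\in\BF_q$ acts on $\epsilon_i$ by $a^{p^i}$. Then
\[
(V^n)_k=\bigoplus_iV_k\,\epsilon_i,\qquad D_k=\bigoplus_iV_i\,\epsilon_i,
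\]
and the filtration which defines $\fM^n$ is $\bigoplus_iF_\bullet\,\epsilon_i$. Let $\fN=(\fM^n)_D$. By \eqref{eqsame}, we have inside $\ov\fM^{\,n}$
\[
\ov\fN=\gr D_k=\bigoplus_iL\,\epsilon_i=L\otimes_{\BF_p}\BF_q=L^n .
\]
Apply Proposition \ref{propemb} to $\fN$ and to the basis of $L^n$ which consists of $n$ copies of $b_1,b_2$. The composition $\CG^n=\CG(\fM^n)\to\CG(\fN)\to\CA$ has special fiber $f^n$.
\end{proof}

\section{Formal liftings}

The three lemmas of this section are known, cf.\ \cite{Ho}, \cite{Ran}, \cite{CvS}, \cite{LS}. We include the short proofs. Here $R'$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $k'$. A variety is a smooth projective geometrically connected $k'$-scheme, and all formal liftings are over $R'$. For a formal lifting $\fX$ of $X$ we write $X_j=\fX\otimes R'/\pi^j$.

\subsection{Direct images and blow-ups}

\begin{lemma}\label{lempush}
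Let $g\colon X\to Y$ be a morphism of varieties with $g_*\CO_X=\CO_Y$ and $R^1g_*\CO_X=0$. Every formal lifting $\fX$ of $X$ induces a formal lifting $\fY$ of $Y$ and a lifting $\fX\to\fY$ of $g$.

This is functorial. If $g'\colon X'\to Y'$ and $\fX'$ satisfy the same hypotheses, then a morphism $\fX\to\fX'$ whose special fiber covers a morphism $Y\to Y'$ induces a lifting $\fY\to\fY'$ of the latter.
\end{lemma}

\begin{proof}
Multiplication by $\pi^j$ gives exact sequences $0\to\CO_X\to\CO_{X_{j+1}}\to\CO_{X_j}\to0$. By the hypotheses, their direct images
\[
0\to\CO_Y\to g_*\CO_{X_{j+1}}\to g_*\CO_{X_j}\to0
\]
are exact. It follows by induction that $Y_j=(Y,g_*\CO_{X_j})$ is a scheme, that it is flat over $R'/\pi^j$, and that $Y_{j+1}$ reduces to $Y_j$. The functoriality is clear from this description.
\end{proof}

\begin{lemma}\label{lemblow}
Let $X$ be the blow-up of a variety $Y$ along pairwise disjoint subvarieties $Z_\alpha$ of codimension at least $2$. A formal lifting of $X$ induces formal liftings $\fY$ of $Y$ and $\fZ_\alpha$ of $Z_\alpha$, together with liftings $\fZ_\alpha\to\fY$ of the inclusions.
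\end{lemma}

\begin{proof}
Let $D_\alpha$ be the exceptional divisor over $Z_\alpha$. It is a projective bundle with fibers of positive dimension, and its normal bundle is the relative $\CO(-1)$. So the normal bundle has no cohomology, and $D_\alpha$ lifts to a flat closed formal subscheme of the given lifting of $X$. Now apply Lemma \ref{lempush} to $X\to Y$ and to $D_\alpha\to Z_\alpha$.
\end{proof}

\subsection{Lifting an ambient variety}

\begin{lemma}\label{lemamb}
Let $X$ be a subvariety of a variety $Y$, with ideal sheaf $\CI$, and assume that $H^2(Y,T_Y\otimes\CI)=0$. If $X$ has a formal lifting, then so does $Y$.
\end{lemma}

\begin{proof}
Suppose that $Y_j$ and $X_j\to Y_j$ have been constructed. By smoothness, we can find locally on $Y$ a lifting $Y_{j+1}$ of $Y_j$ with a morphism $X_{j+1}\to Y_{j+1}$ extending the given one. Since $T_Y\to T_Y|_X$ is surjective, any two such pairs are locally isomorphic, and the sheaf of automorphisms of a pair is $T_Y\otimes\CI$. The obstruction to gluing lies in $H^2(Y,T_Y\otimes\CI)$.
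\end{proof}

\section{Principal bundles and their liftings}

Let $\wt\CS\to\CS$ be a torsor under a finite flat group scheme $\CG$ over $R$. For a homomorphism $f\colon G\to B$ to an abelian variety over $k$, we write
\[
X_f=\wt S\times^GB
\]
for the induced $B$-torsor over $S$. It is the quotient of $\wt S\times B$ by the action $g\cdot(x,b)=(gx,b-f(g))$. In this section we prove the following theorem.

\subsection{Statement and construction of the base}

\begin{theorem}\label{thmmain}
Let $\CG$ be $s$-separating. There are a smooth projective $R$-scheme $\CS$, whose special fiber is a connected surface with ample canonical bundle, and a $\CG$-torsor $\wt\CS\to\CS$ with the following property. Let $f\colon G\to B$ be a homomorphism to an abelian variety which does not vanish on the special fiber of any flat subgroup scheme of index $p^s$ of $\CG$. Then $X_f^i$ has no formal lifting for any $i\geq1$ with $2i\dim B\leq s$.
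\end{theorem}

We start from the Godeaux--Serre construction \cite[\S20]{Se58}.

\begin{lemma}\label{lemGS}
Let $\Gamma$ be a non-trivial finite group. There is a smooth projective $R$-scheme $\CT$ with a free action of $\Gamma$, such that $T$ is a connected surface with $H^1(T,\CO_T)=0$.
\end{lemma}

\begin{proof}
Let $\BP$ be the projective space over $R$ of three copies of the regular representation. In its special fiber, the points with non-trivial stabilizer form a closed set of codimension at least $3$. Away from the image of this set, the projective scheme $\BP/\Gamma$ has smooth special fiber. By Bertini's theorem, a general linear section of dimension $2$ of the special fiber of $\BP/\Gamma$ is smooth and avoids this image. Lift its equations to $R$, and let $\CT$ be their zero scheme in $\BP$. Then $T$ is a smooth complete intersection of dimension $2$ on which $\Gamma$ acts freely, and the assertions follow.
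\end{proof}

\subsubsection{An abelian scheme with a group action}
Let $\CH_\alpha$, $\alpha\in I$, be the flat subgroup schemes of index $p^s$ of $\CG$. Put $J=I\sqcup\{0\}$ and $\CH_0=0$. By a theorem of Raynaud \cite[Thm.~3.1.1]{BBM}, every finite flat group scheme over $R$ embeds into a projective abelian scheme. For each $\alpha\in J$ we choose such an embedding $\CG/\CH_\alpha\hookrightarrow\CN_\alpha$.

Fix an integer $r\geq3$ which is divisible by $p$ but not by $p^2$. Put
\[
\CP_\alpha=\{(z_1,\dots,z_r)\in\CN_\alpha^{\,r}\mid z_1+\dots+z_r=0\},\qquad\CP=\prod_{\alpha\in J}\CP_\alpha .
\]
Let $\Gamma=\prod_{\alpha\in J}\Gamma_\alpha$, where $\Gamma_\alpha$ is the symmetric group on $r$ letters, permuting the coordinates of $\CP_\alpha$. Since $p$ divides $r$, the diagonal embeds $\CG/\CH_\alpha$ into $\CP_\alpha$. Together these maps give a closed immersion $\CG\hookrightarrow\CP$ whose image is fixed pointwise by $\Gamma$. So $\Gamma$ acts on the abelian scheme $\CC=\CP/\CG$. We define abelian subschemes of $\CC$ by
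\[
\CC_0=0,\qquad\CC_\alpha=\Big(\prod_{\beta\neq\alpha}\CP_\beta\Big)\Big/\CH_\alpha\quad(\alpha\in I).
\]
Here we use that $\CG\cap\prod_{\beta\neq\alpha}\CP_\beta=\CH_\alpha$.

\subsubsection{A blow-up}
Take $\CT$ as in Lemma \ref{lemGS}. Choose points $\tau_\alpha\in\CT(R)$, $\alpha\in J$, with pairwise distinct images in $T/\Gamma$. The schemes $\CC_\alpha\times\{\tau_\alpha\}$ map isomorphically onto pairwise disjoint smooth closed subschemes of $(\CC\times\CT)/\Gamma$, each of codimension at least $2$. Let
\[
\CM\to(\CC\times\CT)/\Gamma
\]
be the blow-up along their union. It is smooth and projective over $R$. Translation by $\CG$ commutes with the action of $\Gamma$ on $\CP$, so $(\CP\times\CT)/\Gamma\to(\CC\times\CT)/\Gamma$ is a $\CG$-torsor. Let $\wt\CM\to\CM$ be its pull-back.

\subsubsection{A surface section}
Fix a very ample line bundle $\CO(1)$ on $\CM$, and let $d=\dim M$. Choose $\nu$ so large that the following hold: sections of $\CO_M(\nu)$ lift to $\CM$; the bundle $\omega_M(\nu)$ is ample; and $H^a(M,\CE(-\nu'))=0$ for $a<d$, $\nu'\geq\nu$ and $\CE\in\{\CO_M,T_M\}$. The last condition can be met by Serre duality and Serre vanishing. Let $S\subset M$ be the smooth connected surface cut out by $d-2$ general sections of $\CO_M(\nu)$. Its canonical bundle is ample. The Koszul resolution of the ideal sheaf $\CI_S$ has $d-2$ terms, and it shows that
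\begin{equation}\label{eqvan}
H^a(M,\CE\otimes\CI_S)=0\qquad\text{for }a\leq2\text{ and }\CE\in\{\CO_M,T_M\}.
\end{equation}
Lifting the equations of $S$, we obtain a smooth projective $R$-scheme $\CS\subset\CM$. Let $\wt\CS\to\CS$ be the restriction of $\wt\CM$. This is the torsor of Theorem \ref{thmmain}.

\subsection{Reduction to $p$-divisible groups}
Let $f\colon G\to B$ be any homomorphism to an abelian variety. Put
\[
Z=(P\times B)/G,
\]
where $G$ is embedded by $g\mapsto(g,-f(g))$. This is an abelian variety, and an extension of $C$ by $B$. The group $\Gamma$ acts on $Z$ through its action on $P$. For $\alpha\in J$, let $Z_\alpha\subset Z$ be the inverse image of $C_\alpha$. These are abelian subvarieties, and $Z_0=B$.

The $B$-torsor $M_f=\wt M\times^GB$ over $M$ is the pull-back of $(Z\times T)/\Gamma\to(C\times T)/\Gamma$. Blowing up commutes with flat base change. Hence $M_f$ is the blow-up of $(Z\times T)/\Gamma$ along the subvarieties $Z_\alpha\times\{\tau_\alpha\}$. The variety $X_f$ is the inverse image of $S$ in $M_f$.

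Below, $R'$ is a complete discrete valuation ring of characteristic zero with residue field $k'\supset k$. After enlarging $R'$ we may assume that $k'$ is algebraically closed. We omit the base change to $k'$ from the notation.

\begin{proposition}\label{propred}
Let $Y$ be a variety. If $X_f\times Y$ has a formal lifting over $R'$, then so do $M_f\times Y$ and $B\times Y$.
\end{proposition}

\begin{proof}
Let $g\colon M_f\times Y\to M$ be the projection. It is flat, so the ideal sheaf of $X_f\times Y$ is $g^*\CI_S$. The tangent bundle of $M_f\times Y$ has a filtration whose graded pieces are $g^*T_M$, a trivial bundle, and the pull-back of $T_Y$. The action of $B$ on $H^b(B,\CO_B)$ by translation is trivial, because $B$ has no non-constant maps to affine schemes. Hence the higher direct images of the structure sheaf under $M_f\to M$ are trivial bundles. It follows that $R^bg_*$ of each graded piece is a direct sum of copies of $T_M$ or of $\CO_M$. By \eqref{eqvan} and the Leray spectral sequence,
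\[
H^2(M_f\times Y,\,T_{M_f\times Y}\otimes g^*\CI_S)=0 .
\]
By Lemma \ref{lemamb}, $M_f\times Y$ has a formal lifting. This variety is a blow-up, and one of the centers is $Z_0\times Y=B\times Y$. So Lemma \ref{lemblow} gives the second assertion.
\end{proof}

\begin{proposition}\label{proppdiv}
Assume that $M_f$ has a formal lifting over $R'$. Then $Z[p^\infty]$ lifts to a $p$-divisible group $Z'$ over $R'$, in such a way that the action of $\Gamma$ lifts to $Z'$ and each $Z_\alpha[p^\infty]$, $\alpha\in J$, lifts to a $p$-divisible subgroup $Z'_\alpha\subset Z'$.
\end{proposition}

\begin{proof}
Lemma \ref{lemblow} gives a formal lifting $\fY$ of $(Z\times T)/\Gamma$, and liftings $\fZ_\alpha\to\fY$ of the centers. The finite \'etale cover $Z\times T$ lifts uniquely to a cover $\wt\fY\to\fY$ with group $\Gamma$. The inclusion of $Z_\alpha\times\{\tau_\alpha\}$ in $Z\times T$ lifts to a morphism $\fZ_\alpha\to\wt\fY$ over $\fY$. As $H^1(T,\CO_T)=0$, Lemma \ref{lempush} applies to the equivariant projection $Z\times T\to Z$. It yields a formal lifting $\fZ$ of $Z$ with an action of $\Gamma$, and liftings $\fZ_\alpha\to\fZ$ of the inclusions.

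Choose sections of $\fZ$ and of the $\fZ_\alpha$ which lift the origins. By \cite[Prop.~6.15]{GIT}, they make $\fZ$ and $\fZ_\alpha$ into formal abelian schemes. By \cite[Cor.~6.4]{GIT}, every morphism between these is a homomorphism followed by a translation. Discarding the translations, we get an action of $\Gamma$ on $\fZ$ by group automorphisms, and homomorphisms $\fZ_\alpha\to\fZ$, with the same special fibers as before. The latter are closed immersions, since their special fibers are. Now pass to $p$-divisible groups.
\end{proof}

\subsection{The obstruction}
We use two standard facts about $p$-divisible groups over $R'$, cf.\ \cite{Me}, \cite[\S1.1]{Ka}. A homomorphism which is zero on the special fiber is zero; we refer to this as \emph{rigidity}. A homomorphism which is an isogeny on the special fiber is an isogeny, and so has a finite flat kernel.

\begin{proposition}\label{proplift}
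Assume that $M_f$ has a formal lifting over $R'$. Then there exist over $R'$:
\begin{itemize}
\item[1)] a finite flat group scheme $\CG'$ which lifts $G$ and is killed by $p$;
\item[2)] flat closed subgroup schemes $\CH'_\alpha\subset\CG'$ which lift $H_\alpha$, for all $\alpha\in I$;
\item[3)] a $p$-divisible group $B'$ which lifts $B[p^\infty]$, and a lifting $f'\colon\CG'\to B'$ of $f$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z'$ and $Z'_\alpha$ be as in Proposition \ref{proppdiv}, and put $B'=Z'_0$. The first task is to lift the natural map $\rho\colon P\to Z$, and this is the purpose of the group $\Gamma$.

\emph{Step 1: lifting $\rho$.} Fix $\alpha\in J$. For $a\neq b$ let $j_{ab}\colon N_\alpha\to P_\alpha$ send $z$ to the vector with entry $z$ in place $a$, entry $-z$ in place $b$, and zeros elsewhere. Consider
\[
\varepsilon_\alpha=\big(1-(13)\big)\big(1-(12)\big)\in\BZ[\Gamma_\alpha].
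\]
On $P_\alpha$ it acts by $(z_1,\dots,z_r)\mapsto j_{13}(z_1-z_2)$, which is an idempotent with image $j_{13}(N_\alpha)$. It acts by zero on $B$, on $G$, and on the $P_\beta$ with $\beta\neq\alpha$, since $\Gamma_\alpha$ acts trivially on these. Hence $\varepsilon_\alpha$ acts on $Z$ as an idempotent, and $\rho\circ j_{13}$ identifies $N_\alpha$ with the direct factor $\varepsilon_\alpha Z$.

By rigidity, $\varepsilon_\alpha$ is also an idempotent on $Z'$. So $N'_\alpha=\varepsilon_\alpha Z'$ is a $p$-divisible group which lifts $N_\alpha[p^\infty]$. Let $P'_\alpha\subset(N'_\alpha)^r$ be the kernel of the sum map. For $1\leq a<r$ choose $\gamma_a\in\Gamma_\alpha$ with $\gamma_a\circ j_{13}=j_{ar}$. The homomorphism
\[
P'_\alpha\to Z',\qquad(z_1,\dots,z_r)\mapsto\sum_{a<r}\gamma_a(z_a),
\]
lifts $\rho$ on $P_\alpha[p^\infty]$. Summing over $\alpha$, we obtain a lifting $\rho'\colon P'=\prod_\alpha P'_\alpha\to Z'$ of $\rho$.

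\emph{Step 2: the group scheme $\CG'$.} The composition $P'\to Z'/B'$ lifts the isogeny $P[p^\infty]\to C[p^\infty]$. Its kernel $\CG'$ is therefore finite and flat, and lifts $G$. The restriction of $\rho'$ is a homomorphism $f'\colon\CG'\to B'$. It lifts $f$, because $(g,0)$ and $(0,f(g))$ have the same image in $Z$.

We check that $p$ kills $\CG'$. Let $\alpha\in J$ and $a\neq b$. For a suitable $\gamma\in\Gamma_\alpha$, the homomorphism $\delta=\varepsilon_\alpha\gamma\colon Z'\to N'_\alpha$ has the following two properties on the special fiber: it vanishes on $B'$, and $\delta\circ\rho'$ is the projection to $P'_\alpha$ followed by $(z_1,\dots,z_r)\mapsto z_a-z_b$. By rigidity, both hold over $R'$. So the image of $\CG'$ in $P'_\alpha$ lies in the diagonal $z_1=\dots=z_r$, which is killed by $r$. Thus $\CG'$ is killed by $r$. Its order is a power of $p$ and $p^2\nmid r$, so it is killed by $p$.

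\emph{Step 3: the subgroups.} Let $\alpha\in I$. The maps from $B'$ and from $\prod_{\beta\neq\alpha}P'_\beta$ to $Z'/Z'_\alpha$ vanish on the special fiber, hence vanish. So $\rho'$ induces a homomorphism
\[
\prod_{\beta\neq\alpha}P'_\beta\to Z'_\alpha/B'\subset Z'/B' .
\]
On the special fiber, this is the isogeny onto $C_\alpha[p^\infty]$ with kernel $H_\alpha$. Its kernel $\CH'_\alpha$ is therefore a finite flat subgroup scheme of $\CG'$ which lifts $H_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Suppose that $X_f^i$ has a formal lifting over $R'$. Applying Proposition \ref{propred} $i-1$ times, we see that $X_f\times B^{i-1}$ has one. This variety is the torsor attached to $(f,0)\colon G\to B^i$. Replacing $B$ by $B^i$, we may therefore assume that $i=1$ and $2\dim B\leq s$. By Proposition \ref{propred} again, $M_f$ has a formal lifting. Let $\CG'$, $\CH'_\alpha$ and $f'\colon\CG'\to B'$ be as in Proposition \ref{proplift}.

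Let $\Omega$ be an algebraic closure of the fraction field of $R'$. Since $\Omega$ has characteristic zero, $\CG'(\Omega)$ is an $\BF_p$-vector space of the same dimension as $\CG(\ov K)$. As $\CG$ is $s$-separating, it follows that $\CG'(\Omega)$ has exactly $\#I$ subspaces of codimension $s$. The subspaces $\CH'_\alpha(\Omega)$, $\alpha\in I$, have codimension $s$. They are pairwise distinct, because each $\CH'_\alpha$ is the closure of its generic fiber and the special fibers $H_\alpha$ are pairwise distinct. Hence every subspace of codimension $s$ is one of them.

The map $f'$ sends $\CG'(\Omega)$ to $B'[p](\Omega)$, which has dimension $2\dim B\leq s$. Its kernel thus contains $\CH'_\alpha(\Omega)$ for some $\alpha\in I$. Since $\CH'_\alpha$ is flat, $f'$ vanishes on $\CH'_\alpha$. Then $f$ vanishes on $H_\alpha$, contrary to the hypothesis.
\end{proof}

\section{Products and powers}

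\subsection{The threefold}\label{ss:threefold}
The liftings of the products are obtained as follows.

\begin{lemma}\label{lemproj}
Let $\wt\CS\to\CS$ be a torsor under a finite flat group scheme $\CG$, where $\CS$ is smooth and projective over $R$. Let $\CG\to\CA$ be a homomorphism to a projective abelian scheme. Then $\wt\CS\times^\CG\CA$ is a smooth projective $R$-scheme with special fiber $\wt S\times^GA$.
\end{lemma}

\begin{proof}
The group scheme $\CG$ acts freely on the projective $R$-scheme $\wt\CS\times\CA$. So the quotient is a scheme, its formation commutes with base change, and the norm of an ample line bundle on $\wt\CS\times\CA$ is ample on it. It is an $\CA$-torsor over $\CS$, hence smooth and proper over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\CG$ and $f\colon G\to E$ from Proposition \ref{propex1}, and take $\wt\CS\to\CS$ from Theorem \ref{thmmain} with $s=2$. The threefold $X=X_f$ has no formal lifting. The product $X\times E^5$ is the torsor attached to $(f,0)\colon G\to E\times E^5$. By Proposition \ref{propex1} b) and Lemma \ref{lemproj}, it has a projective lifting over $R$.
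\end{proof}

\subsection{Powers}\label{ss:powers}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\CG$ and $f\colon G\to B=E^4$ from Proposition \ref{propex2}, and take $\wt\CS\to\CS$ from Theorem \ref{thmmain} with $s=8m$. The variety $X=X_f$ has dimension $6$. For $1\leq i\leq m$ we have $2i\dim B\leq s$, so $X^i$ has no formal lifting. On the other hand, $X^n$ is the push-out of the $G^n$-torsor $\wt S^{\,n}\to S^n$ along $f^n\colon G^n\to B^n$. By Proposition \ref{propex2} b) and Lemma \ref{lemproj}, applied to $\wt\CS^{\,n}\to\CS^n$, it has a projective lifting over $R$.
\end{proof}

\subsection{Squares and elliptic factors}\label{ss:squares}

\begin{proof}[Proof of Corollary \ref{corC}]
A projective lifting is algebraic, and an algebraic lifting gives a formal one. So Theorems \ref{thmA} and \ref{thmB} apply to each of the three notions.

a) Choose $a$ with $n^a\geq32$. By Theorem \ref{thmB}, there is a variety $Y$ which does not lift, such that $Y^{n^a}$ lifts. Let $b\geq1$ be minimal such that $Y^{n^b}$ lifts, and put $X=Y^{n^{b-1}}$.

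b) Let $Y$ be the threefold of Theorem \ref{thmA}. Let $b\geq1$ be minimal such that $Y\times E^b$ lifts, and put $X=Y\times E^{b-1}$.
\end{proof}

\begin{remark}\label{remram}
We have not tried to optimize the ramification index $5p$, but some ramification is needed for the method. Suppose that $R$ is replaced by a ring of ramification index less than $p-1$. By Raynaud \cite[Cor.~3.3.6]{Ray}, the kernel of a homomorphism of finite flat group schemes is then flat. If $(f,0)$ or $f^n$ lifts, it follows that $\ker f$ is the special fiber of a flat subgroup scheme of $\CG$ of index at most $p^{2\dim B}$. When $\CG$ is $s$-separating and $2\dim B\leq s$, this subgroup scheme contains one of index $p^s$. So the hypothesis of Theorem \ref{thmmain} cannot be satisfied.
\end{remark}

\end{document}
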